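\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering,includeheadfoot,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\centerline{\Large\textbf{Well-posedness and strong convergence}}
\centerline{\Large\textbf{of degenerate conductivity flows without cutoff}}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
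We study the $L^2$-gradient flow of the pumping--metabolic energy of a scalar conductivity, with a convex cost, a concave mobility and no cutoff of any kind. We compute the subdifferential at every point and deduce that the underlying elliptic--ODE system has a unique global solution for each nonnegative $L^2$ datum. The flows with background conductivity $r$ converge to it with error $O(\sqrt r)$. For power costs with exponent $\gamma>1$, every solution converges strongly in $L^\gamma$ to the $p$-Laplacian equilibrium. For the linear cost, we prove strong convergence in $L^q$, $q<2$, to the Monge--Kantorovich transport density whenever this density is square-integrable. An example in dimension five shows that without this assumption even convergence in $L^1$ can fail.
\vskip 5mm

\tableofcontents

\section{Introduction}

\subsection{Model and objectives}

In a continuum model of an adaptive transportation network, the conductivity grows where the pressure gradient is large and decays because it is expensive to maintain. Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain and let $f\in L^2(\Omega)$. The pressure $u$ and the variable $a\geq0$ obey
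\begin{equation}\label{eq:system}
 -\Div(\mu(a)\nabla u)=f,\qquad u|_{\partial\Omega}=0,\qquad
 \partial_ta=\mu'(a)|\nabla u|^2-g'(a),
\end{equation}
where the velocity is replaced by its positive part on $\{a=0\}$. Throughout the paper,
\[
 \mu,g:[0,\infty)\to[0,\infty)\ \text{are continuous},\quad
 \mu\not\equiv0\ \text{is concave},\quad g\ \text{is convex}.
\]
Thus $\mu$ is positive on $(0,\infty)$ and $\mu(s)\leq C(1+s)$. The main example is
\begin{equation}\label{eq:power}
 \mu(s)=r+s,\qquad g(s)=s^\gamma/\gamma,\qquad r\geq0,\quad\gamma\geq1.
\end{equation}
We ask whether \eqref{eq:system} is well posed as it stands, also when the conductivity vanishes on large sets, and whether its solutions converge strongly as $t\to\infty$.

\subsection{The energy and the obstruction to compactness}

Following Haskovec, Markowich and Zampini \cite{HMZ}, set, for $a\in L^2_+(\Omega)$,
\[
 \G(a):=\sup_{\varphi\in C_0^\infty(\Omega)}\int_\Omega\bigl(2f\varphi-a|\nabla\varphi|^2\bigr),
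 \qquad
 \E(a):=\G(\mu(a))+\int_\Omega g(a),
\]
and $\E:=+\infty$ elsewhere on $L^2(\Omega)$. The functional $\E$ is convex and lower semicontinuous. It is finite at bounded, uniformly positive functions, so its domain is dense in $L^2_+(\Omega)$.

If a minimizer exists, convexity gives weak convergence of the gradient flow \cite{Bruck}, and in general nothing more \cite{Baillon}. System \eqref{eq:system} contains no diffusion that could supply compactness. For $\gamma=1$ the energy does not supply it either, since a fine lamination of the optimal conductivity parallel to the flux costs almost nothing. Our proof separates oscillations at the length scale $t^{-1/2}$. Coarser ones are incompatible with the decay of the energy, and finer ones have not had time to form.

\subsection{Relation to earlier work}

The model goes back to Hu and Cai \cite{HuCai}. Gradient flows with positive background conductivity were constructed in \cite{HMP,HMZ25}. The closest work is \cite{HMZ}, which contains the following results.

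For $\mu(s)=r+s$ with $r>0$, the abstract flow exists, and it solves \eqref{eq:system} provided that $\nabla u\in L^4$ and $g'(a)\in L^2$ \cite[Theorem 2.1, Corollary 2.1]{HMZ}. It converges weakly if $\E$ has a minimizer \cite[Section 2.7]{HMZ}. As $r\to0$, the pumping energies converge in the sense of Mosco, but the flows are not compared \cite[Proposition 2.3]{HMZ}. Degenerate conductivities are treated under the constraint $\int_\Omega\mu(a)^{-d/2}\leq K$. For a nonzero cost, the pointwise equation then requires further integrability and a subdifferential sum rule \cite[Corollary 3.2, Section 5.3]{HMZ}.

For $r=0$ and $\gamma=1$, minimizing $\E$ is the mass optimization problem of Bouchitt\'e and Buttazzo \cite{BB}, whose solution is the transport density \cite{EG}. With Neumann conditions, Facca and Piazzon \cite{FP} proved weak$^*$ convergence for a gradient flow in a weak metric on measures. They treated the $L^2$-flow after adding both a background conductivity and a $W^{1,p}$ penalty. Convergence results for finite element versions of such flows appear in \cite{PFP,ZBDM}. The multiplicative dynamics of \cite{FCP} is a different evolution and is not considered here.

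\subsection{Main results and methods}

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=0.4em]
\item
We determine $\partial\E$ everywhere (Theorem~\ref{thm:subdiff}). Consequently, \eqref{eq:system} has a unique global solution for every $a^0\in L^2_+(\Omega)$ (Theorem~\ref{thm:flow}). No cutoff, additional integrability or sum rule is assumed. Replacing $\mu$ by $r+\mu$ changes the solution by $O(\sqrt r)$ in $L^2$ on bounded time intervals (Proposition~\ref{prop:cutoff}).

\item
For \eqref{eq:power} with $\gamma>1$, every solution converges strongly in $L^\gamma$, whether or not $\E$ has a minimizer in $L^2$. If it has one, the convergence is strong in $L^2$. For $\gamma\geq2$ we give the optimal rates (Theorem~\ref{thm:power}).

\item
Our main result concerns $\gamma=1$ and any $r\geq0$. If $\E$ has a minimizer in $L^2$, which is the hypothesis used for weak convergence in \cite{HMZ}, then every solution converges to it strongly in $L^q$ for all $q<2$ (Theorem~\ref{thm:linear}).

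\item
The hypothesis in (iii) cannot be dropped. There are a Lipschitz domain in $\R^5$ and a bounded source for which no solution converges in $L^1$ (Theorem~\ref{thm:counter}).
\end{enumerate}
We do not decide whether $q=2$ is allowed in (iii). Strong convergence also remains open for costs that are neither strictly convex nor linear.

Item (i) combines Minty's surjectivity argument with an approximation lemma from \cite{HMZ}. Item (iii) uses the geometry of transport rays \cite{EG,CFM,San}, Lasry--Lions regularization \cite{LL} in the manner of Bernard \cite{Bernard}, and a version of Allard's strong constancy lemma \cite{Allard}.

\subsection{Organization and notation}

Sections~\ref{sec:flow}--\ref{sec:counter} prove (i)--(iv) in this order. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $L^2_+(\Omega)$ for the nonnegative cone. Functions on $\Omega$ are extended by zero, and integrals without a domain are taken over $\Omega$. The symbol $\fint$ denotes an average, and $E^h$ is the closed $h$-neighborhood of a set $E$.

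\section{The flow without cutoff}\label{sec:flow}

\subsection{Calibrated triples and the subdifferential}

We call $(a,u,\xi)\in L^2_+(\Omega)\times W^{1,1}_0(\Omega)\times L^2(\Omega)$ \emph{calibrated} if $\mu(a)|\nabla u|^2\in L^1(\Omega)$, $-\Div(\mu(a)\nabla u)=f$ in $\mathcal D'(\Omega)$, and, almost everywhere,
\begin{equation}\label{eq:P}
 g(s)-\mu(s)|\nabla u|^2\geq g(a)-\mu(a)|\nabla u|^2+\xi(s-a)
 \qquad\text{for all }s\geq0.
\end{equation}
We use the following case of \cite[Lemma 2.6]{HMZ}.

\begin{lemma}\label{lem:radial}
Let $\Phi:\R^d\to\R$ be convex and radial, and let $u\in H^1_0(\Omega)$ satisfy $\Phi(\nabla u)\in L^1(\Omega)$. There are $\varphi_n\in C_0^\infty(\Omega)$ such that $\varphi_n\to u$ in $H^1_0(\Omega)$, $\nabla\varphi_n\to\nabla u$ a.e., and $\Phi(\nabla\varphi_n)\to\Phi(\nabla u)$ in $L^1(\Omega)$.
\end{lemma}

\begin{theorem}[The subdifferential]\label{thm:subdiff}
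We have $\xi\in\partial\E(a)$ if and only if $(a,u,\xi)$ is calibrated for some $u$. Every such $u$ belongs to $H^1_0(\Omega)$ and satisfies
\begin{equation}\label{eq:energy}
 \G(\mu(a))=\int\mu(a)|\nabla u|^2=\int fu.
\end{equation}
Moreover, there are $\varphi_n\in C_0^\infty(\Omega)$ such that
\begin{equation}\label{eq:core}
 \int(1+\mu(c))|\nabla(\varphi_n-u)|^2\to0
 \qquad\text{for every $c\in L^2_+(\Omega)$ with $g(c)\in L^1(\Omega)$.}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. Calibrated triples give subgradients.}
Taking $s=0$ in \eqref{eq:P} shows that $g(a)\in L^1$. The function
\[
 \Phi(z):=\sup_{s\geq0}\{\mu(s)|z|^2-g(s)-s^2\}
\]
is finite, convex and radial. By \eqref{eq:P},
\[
 \mu(1)|\nabla u|^2-g(1)-1\leq\Phi(\nabla u)\leq\mu(a)|\nabla u|^2+|\xi|a+\xi^2/4.
\]
Hence $u\in H^1_0(\Omega)$ and Lemma~\ref{lem:radial} applies. Since $\mu(c)|z|^2\leq\Phi(z)+g(c)+c^2$, Vitali's theorem gives \eqref{eq:core}. In particular, $u$ is admissible in its own equation and in the supremum defining $\G(\mu(c))$. For smooth $\varphi$, the equation gives
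\[
 \int\bigl(2f\varphi-\mu(a)|\nabla\varphi|^2\bigr)=\int\mu(a)\bigl(|\nabla u|^2-|\nabla(u-\varphi)|^2\bigr),
\]
and \eqref{eq:energy} follows. Therefore, for $c$ in the domain of $\E$,
\begin{equation}\label{eq:support}
 \E(c)\geq2\int fu+\int\bigl(g(c)-\mu(c)|\nabla u|^2\bigr)\geq\E(a)+\int\xi(c-a).
\end{equation}

\step{Step 2. Surjectivity.}
Given $k\in L^2(\Omega)$, we construct a calibrated triple with $a+\xi=k$. Let
\[
 \Psi(x,z):=\max_{s\geq0}\bigl\{\mu(s)|z|^2-g(s)-\tfrac12(s-k(x))^2\bigr\}.
\]
The maximizer $A(x,z)$ is unique, measurable in $x$ and continuous in $z$. Thus $\Psi$ is convex and differentiable in $z$, with $\nabla_z\Psi=2\mu(A)z$. Furthermore,
\[
 \mu(1)|z|^2-C(1+k^2)\leq\Psi\leq C(1+|z|^4+k^2),
 \qquad \tfrac12A^2\leq\Psi+g(0)+\tfrac12k^2,
\]
where the last bound follows from strong concavity in $s$ by comparison with $s=0$. Let $u$ minimize $\int\Psi(x,\nabla u)-2\int fu$ on $H^1_0(\Omega)$, and put $a:=A(\cdot,\nabla u)$ and $\xi:=k-a$. Then $a\in L^2_+(\Omega)$, and \eqref{eq:P} is the optimality condition for $A$.

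Compare $u$ with $u+\tau(\varphi-u)$, where $\varphi\in C_0^\infty(\Omega)$. The difference quotients of $\Psi$ are integrable at $\tau=1$ and decrease as $\tau\downarrow0$. Monotone convergence yields
\[
 \int\mu(a)\nabla u\cdot\nabla(\varphi-u)\geq\int f(\varphi-u).
\]
The choice $\varphi=0$ gives $\mu(a)|\nabla u|^2\in L^1$. Replacing $\varphi$ by large positive and negative multiples gives the elliptic equation.

\step{Step 3. The converse inclusion.}
Let $\xi\in\partial\E(a)$. Step 2 provides a calibrated triple $(a',u,\xi')$ with $a'+\xi'=a+\xi$, and $\xi'\in\partial\E(a')$ by Step 1. Monotonicity of $\partial\E$ forces $a'=a$ and $\xi'=\xi$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}[Well-posedness]\label{thm:flow}
For every $a^0\in L^2_+(\Omega)$ there is exactly one
\[
 a\in C([0,\infty);L^2_+(\Omega))\cap H^1_{\rm loc}((0,\infty);L^2(\Omega)),\qquad a(0)=a^0,
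\]
such that, for a.e. $t$, the triple $(a(t),u(t),-\partial_ta(t))$ is calibrated for some $u(t)$. It is the gradient flow of $\E$. The pressure can be chosen measurable in $t$, and then
\begin{equation}\label{eq:H1}
 \mu(1)\int_0^t\|\nabla u\|_2^2\d\tau\leq2t\,\E(1)+\|a^0-1\|_2^2.
\end{equation}
If $\mu,g\in C^1([0,\infty))$, condition \eqref{eq:P} along the flow is equivalent to
\begin{equation}\label{eq:projected}
 \partial_ta=
 \begin{cases}
 \mu'(a)|\nabla u|^2-g'(a)&\text{a.e. on }\{a>0\},\\
 \bigl(\mu'(0)|\nabla u|^2-g'(0)\bigr)_+&\text{a.e. on }\{a=0\}.
 \end{cases}
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:subdiff}, the problem is equivalent to $-\partial_ta\in\partial\E(a)$. The theory of convex gradient flows \cite[Chapter III]{Brezis} gives existence and uniqueness. It also shows that $\partial\E(a(t))\neq\emptyset$ for all $t>0$, that $\E(a(t))$ is nonincreasing, that $\|\partial_ta\|_2$ is bounded away from $t=0$, and that
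\begin{equation}\label{eq:EVI}
 \frac12\|a(t)-c\|_2^2+\int_0^t\bigl(\E(a(\tau))-\E(c)\bigr)\d\tau\leq\frac12\|a^0-c\|_2^2
 \qquad\text{if }\E(c)<\infty.
\end{equation}
By \eqref{eq:energy} and Fatou's lemma, the calibrated triples form a closed subset of $L^2\times H^1_0\times L^2$. Aumann's selection theorem \cite[Chapter III]{CV} therefore gives a measurable pressure.

Taking $s=1$ in \eqref{eq:P} and integrating, we get
\[
 \mu(1)\|\nabla u\|_2^2\leq\E(1)+\E(a)-\frac12\frac{\d}{\d t}\|a-1\|_2^2.
\]
Together with \eqref{eq:EVI} for $c=1$, this proves \eqref{eq:H1}. In the $C^1$ case, \eqref{eq:P} says that $\partial_ta\geq\mu'(a)|\nabla u|^2-g'(a)$, with equality on $\{a>0\}$. Since $\partial_ta=0$ a.e. on $\{a=0\}$, this is \eqref{eq:projected}.
\end{proof}

At the exceptional times $t>0$, we let $u(t)$ be a pressure associated with any element of $\partial\E(a(t))$.

\begin{remark}
The hypotheses $\nabla u\in L^4$ and $g'(a)\in L^2$ of \cite[Corollary 2.1]{HMZ} can fail at all times. Take \eqref{eq:power} with $\gamma>5$ on the unit ball of $\R^8$, and let $u=|x|^{-1}-1$ and $a=|x|^{-4/(\gamma-1)}$. Then $f:=-\Div((r+a)\nabla u)$ is in $L^2$ and $(a,u)$ is a stationary solution, but $|\nabla u|^2=g'(a)=|x|^{-4}\notin L^2$.
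\end{remark}

\subsection{Removal of the background conductivity}

\begin{proposition}\label{prop:cutoff}
Let $a$ and $a_r$ be the solutions with datum $a^0$ and mobilities $\mu$ and $r+\mu$, where $r>0$. Then
\[
 \|a_r(t)-a(t)\|_2^2\leq\frac{2r}{\mu(1)}\bigl(2t\,\E(1)+\|a^0-1\|_2^2\bigr).
\]
\end{proposition}

\begin{proof}
Let $\E_r\leq\E$ be the energy for $r+\mu$. By \eqref{eq:core}, $u$ is admissible in $\G(r+\mu(a_r))$. As in \eqref{eq:support},
\[
 -\int\partial_ta\,(a_r-a)\leq\E_r(a_r)+r\|\nabla u\|_2^2-\E(a).
\]
Also $-\int\partial_ta_r\,(a-a_r)\leq\E(a)-\E_r(a_r)$. Add the two inequalities and use \eqref{eq:H1}.
\end{proof}

\section{Long-time behavior---strictly convex costs}\label{sec:strict}

Suppose that $a_*$ minimizes $\E$, and choose $v$ so that $(a_*,v,0)$ is calibrated. Set $\delta(t):=\E(a(t))-\E(a_*)$. By \eqref{eq:EVI} and the monotonicity of $\delta$,
\begin{equation}\label{eq:decay}
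 \sup_{t\geq0}\|a(t)\|_2<\infty,\qquad\int_0^\infty\delta\d t<\infty,\qquad t\,\delta(t)\to0.
\end{equation}
By \eqref{eq:core}, each of $u,v$ is an admissible test function in the equation of the other. With $F(s):=g(s)-\mu(s)|\nabla v|^2$, expanding the square gives
\begin{equation}\label{eq:gap}
 \delta=\int\mu(a)|\nabla(u-v)|^2+\int\bigl(F(a)-F(a_*)\bigr).
\end{equation}
The second integrand is nonnegative by \eqref{eq:P}. For $\mu(s)=r+s$ we obtain in the same way
\begin{equation}\label{eq:mono}
 \int(a-a_*)\bigl(|\nabla u|^2-|\nabla v|^2\bigr)=-\int(2r+a+a_*)|\nabla(u-v)|^2.
\end{equation}

If $g$ is strictly convex, \eqref{eq:gap} forces $a(t)\to a_*$ in measure, hence in $L^q$ for every $q<2$. For power costs one can say more, and no minimizer need be assumed.

\begin{theorem}[Superlinear power costs]\label{thm:power}
Assume \eqref{eq:power} with $\gamma>1$, and put $p=2\gamma/(\gamma-1)$. Let $v\in W^{1,p}_0(\Omega)$ solve $-\Div((r+|\nabla v|^{p-2})\nabla v)=f$, and set $a_*:=|\nabla v|^{p-2}$. Then $a(t)\to a_*$ in $L^\gamma(\Omega)$ for every $a^0\in L^2_+(\Omega)$. If $a_*\in L^2(\Omega)$, then also $a(t)\to a_*$ in $L^2(\Omega)$. Moreover,
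\[
 \|a(t)-a_*\|_2\leq
 \begin{cases}
 e^{-t}\|a^0-a_*\|_2,&\gamma=2,\\
 |\Omega|^{1/2}((\gamma-2)t)^{-1/(\gamma-2)},&\gamma>2.
 \end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Step 1. Convergence in $L^\gamma$.}
For $\eps\geq0$ let $\Phi_\eps(z):=\sup_{s\geq0}\{(r+s)|z|^2-g(s)-\eps s^2/2\}$. As $\eps\downarrow0$, these functions increase to $\Phi_0(z)=r|z|^2+\frac2p|z|^p$. The function $v$ maximizes $2\int fv-\int\Phi_0(\nabla v)$; call the maximum $m$.

Let $c_\eps$ minimize $\E+\frac\eps2\|\cdot\|_2^2$, and let $(c_\eps,v_\eps,-\eps c_\eps)$ be calibrated. By \eqref{eq:P} and \eqref{eq:energy},
\[
 0\leq\E(c_\eps)\leq2\int fv_\eps-\int\Phi_\eps(\nabla v_\eps).
\]
Since $\Phi_\eps(z)\geq|z|^2-2$ for $\eps\leq1$, the $v_\eps$ are bounded in $H^1_0(\Omega)$. Weak lower semicontinuity for each fixed $\Phi_{\eps'}$, followed by monotone convergence, gives $\inf\E\leq m$. By \eqref{eq:EVI}, $\lim_{t\to\infty}\E(a(t))\leq m$.

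As $a(t)\in L^\gamma$ and $v\in W^{1,p}_0$, we may test the equation for $u$ with $v$. Since $|\nabla v|^2=g'(a_*)$, this gives
\[
 \E(a)-m=\int(r+a)|\nabla(u-v)|^2+\int\bigl(g(a)-g(a_*)-g'(a_*)(a-a_*)\bigr).
\]
Both terms tend to zero. Thus $a(t)\to a_*$ in measure, hence weakly in $L^\gamma$, and then $\int g(a(t))\to\int g(a_*)$. Strong convergence follows.

\step{Step 2. Convergence in $L^2$.}
If $a_*\in L^2$, then $(a_*,v,0)$ is calibrated. Fix $s>0$ and put $B:=a(s)+2^{1/(\gamma-1)}a_*$. On $\{a>B\}$,
\[
 \partial_ta\leq2|\nabla(u-v)|^2+2a_*^{\gamma-1}-a^{\gamma-1}\leq2|\nabla(u-v)|^2.
\]
By \eqref{eq:gap}, $\|(a(t)-B)_+\|_2^2\leq4\int_s^\infty\delta$ for $t\geq s$. Also $\min\{a(t),B\}\to a_*$ in $L^2$ by dominated convergence. Let $t\to\infty$ and then $s\to\infty$.

\step{Step 3. Rates.}
For $\gamma\geq2$ we have $a_*\in L^2$, and \eqref{eq:projected} and \eqref{eq:mono} give
\[
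 \frac12\frac{\d}{\d t}\|a-a_*\|_2^2\leq-\int(a-a_*)(a^{\gamma-1}-a_*^{\gamma-1})\leq-\int|a-a_*|^\gamma.
\]
Apply Jensen's inequality and integrate.
\end{proof}

The case $f=0$ with constant initial data shows that both rates are optimal.

\section{Long-time behavior---linear cost}\label{sec:linear}

\begin{theorem}[Strong convergence to the transport density]\label{thm:linear}
Let $\mu(s)=r+s$ with $r\geq0$, and let $g(s)=s$. Suppose that $\E$ has a minimizer $a_*\in L^2_+(\Omega)$. Then, for every $a^0\in L^2_+(\Omega)$,
\[
 a(t)\to a_*\quad\text{strongly in }L^q(\Omega)\quad\text{for all }1\leq q<2.
\]
The flux $(r+a)\nabla u$ converges strongly in $L^1(\Omega;\R^d)$.
\end{theorem}

The hypothesis holds, for instance, if $r=0$, $f\geq0$ and $\Omega$ satisfies a uniform exterior ball condition. In that case the density of the transport of $f$ to $\partial\Omega$ belongs to $L^2$ \cite{DS}.

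\subsection{Dissipation and the choice of scales}

Let $(a_*,v,0)$ be calibrated and write $e:=\nabla v$. Condition \eqref{eq:P} reads
\[
 |e|\leq1,\qquad a_*(1-|e|^2)=0,
\]
so $v$ is $1$-Lipschitz on $\R^d$. For the flow it reads
\begin{equation}\label{eq:lambda}
 \partial_ta=|\nabla u|^2-1+\lambda,\qquad\lambda\geq0,\qquad a\lambda=0.
\end{equation}
In particular, $|\nabla u|^2$ and $\lambda$ are bounded in $L^2(\Omega)$ away from $t=0$. Identity \eqref{eq:gap} becomes
\begin{equation}\label{eq:gap1}
 \delta=\int(r+a)|\nabla u-e|^2+\int a(1-|e|^2).
\end{equation}
By \eqref{eq:mono}, $\frac12\frac{\d}{\d t}\|a-a_*\|_2^2\leq-\int a_*(|\nabla u-e|^2+\lambda)$. Hence
\begin{equation}\label{eq:tail}
 \eta(s):=\int_s^\infty\!\!\int a_*\bigl(|\nabla u-e|^2+\lambda\bigr)\d x\d t\to0\qquad\text{as }s\to\infty.
\end{equation}

Fix a sequence $t_n\to\infty$. Write $a_n,u_n,\delta_n$ for the values at $t_n$, and put $b_n:=a_n-a_*$, which is bounded in $L^2$. By \eqref{eq:energy}, \eqref{eq:gap1} and the Cauchy--Schwarz inequality,
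\begin{equation}\label{eq:mass}
 \int b_n=\delta_n-\int(r+a_n)\nabla u_n\cdot(\nabla u_n-e)\to0.
\end{equation}
By \eqref{eq:decay}, $\nu_n:=t_n\delta_n+1/t_n\to0$. The lengths $h=h_n:=\nu_n^{1/4}t_n^{-1/2}$ and $\ell=\ell_n:=\nu_n^{1/8}$ satisfy
\begin{equation}\label{eq:scales}
 \ell\to0,\qquad\delta_n=o(h^2),\qquad t_nh^2/\ell^2\to0.
\end{equation}
Let $\varrho_h$ be a standard even mollifier supported in the ball $B_h$. We shall estimate $\varrho_h*b_n$ and $b_n-\varrho_h*b_n$ by separate arguments.

\subsection{Transport rays}

The first lemma is the classical interior estimate for gradient constraints; compare \cite{BS}.

\begin{lemma}\label{lem:H2}
If $r>0$, then $v\in H^2_{\rm loc}(\Omega)$. Hence, for every $r\geq0$,
\[
 \tilde f:=-\Div(a_*e)=f+r\Delta v\in L^2_{\rm loc}(\Omega).
\]
\end{lemma}

\begin{proof}
Let $D_z\varphi:=\varphi(\cdot+z)-\varphi$, $j:=(r+a_*)e\in L^2$ and $\chi\in C_0^\infty(\Omega)$. Since $|e|\leq1$ with equality on $\{a_*>0\}$, we have $D_z(a_*e)\cdot D_ze\geq0$. For small $z$, testing with $D_{-z}(\chi^2D_zv)$ gives
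\[
 r\|\chi D_ze\|_2^2\leq\int fD_{-z}(\chi^2D_zv)-\int j\cdot D_{-z}(D_zv\,\nabla\chi^2)
 \leq C|z|\bigl(\|\chi D_ze\|_2+|z|\bigr).
\]
Thus $\|\chi D_ze\|_2\leq C|z|$.
\end{proof}

Let $Z_\rho$ be the compact set of points $x$ for which some unit vector $\omega$ satisfies $v(x+\sigma\omega)=v(x)+\sigma$ for all $|\sigma|\leq\rho$. Comparing $v(x+z)$ with $v(x\pm\rho\omega)$ and using $|z\pm\rho\omega|\leq\rho\pm\omega\cdot z+|z|^2/(2\rho)$, we find
\begin{equation}\label{eq:cone}
 |v(x+z)-v(x)-\omega\cdot z|\leq|z|^2/(2\rho)\qquad(x\in Z_\rho,\ z\in\R^d).
\end{equation}
In particular, $\omega=e(x)$. On $\bigcup_\rho Z_\rho$ we define the distance to the upper end of the ray,
\[
 L(x):=\max\{\sigma\geq0:\ v(x+\sigma e(x))=v(x)+\sigma\}.
\]
This is a bounded Borel function.

\begin{lemma}\label{lem:LL}
For each $\rho>0$ there is a $1$-Lipschitz function $\tilde v\in C^{1,1}(\R^d)$ such that $\tilde e:=\nabla\tilde v$ equals $e$ on $Z_\rho$ and $|v-\tilde v|\leq C\dist(\cdot,Z_\rho)^2$.
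\end{lemma}

\begin{proof}
With $\eps=\rho/2$, set
\[
 v_\eps(x):=\inf_y\Bigl\{v(y)+\frac{|x-y|^2}{2\eps}\Bigr\},\qquad
 \tilde v(x):=\frac\eps4+\sup_y\Bigl\{v_\eps(y)-\frac{|x-y|^2}{\eps}\Bigr\}.
\]
Both functions are $1$-Lipschitz, and $\tilde v\in C^{1,1}$ by \cite{LL}. We have $v_\eps\geq v-\eps/2$, with equality on $Z_\eps$, and $\tilde v\leq v_\eps+\eps/2$. Thus $\tilde v\leq v$ on $Z_\eps$. The choice $y=x+\frac\eps2e(x)$ gives the reverse inequality there.

At $x\in Z_\rho$, the derivative of $\tilde v$ in the direction $e(x)$ is therefore $1$, so $\tilde e(x)=e(x)$. The last assertion follows from \eqref{eq:cone}.
\end{proof}

Let $X_\sigma$ denote the flow of the Lipschitz field $\tilde e$. It is $e^{C|\sigma|}$-Lipschitz, and $X_\sigma(x)=x+\sigma e(x)$ as long as the ray through $x$ stays in $Z_\rho$.

Changing the sign of $f$ changes the signs of $u$ and $v$ but leaves $a$ and $a_*$ unchanged. Moreover, $a_*=0$ a.e. on $\{v=0\}$, since $e=0$ a.e. there. It will therefore suffice to work on the compact sets
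\[
 \Omega_\kappa:=\{v\geq\kappa\}\subset\Omega,\qquad\kappa>0.
\]
Put $\mathcal T:=\Omega_\kappa\cap\bigcup_\rho Z_\rho$.

\begin{lemma}\label{lem:rays}
\textup{(a)} We have $a_*=0$ a.e. on $\Omega_\kappa\setminus\mathcal T$, and
\[
 m(\eps):=\int_{\mathcal T\cap\{L\leq2\eps\}}a_*=o(\eps)\qquad\text{as }\eps\to0.
\]
\textup{(b)} Up to a set of arbitrarily small measure, $\Omega_\kappa\cap\{a_*>0\}$ is covered by a compact set $K\subset\Omega_\kappa\cap Z_{2\rho}$, with $0<\rho<\kappa$, such that the push-forward $k_\sigma$ of $\one_K$ under $x\mapsto x+\sigma e(x)$ satisfies $k_\sigma\leq a_*/\rho$ for $|\sigma|\leq\rho$.
\end{lemma}

\begin{proof}
Take a smooth $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,\kappa/2]$ and equals $1$ on $[\kappa,\infty)$. The field $J:=\zeta(v)a_*e$ has compact support, and $\hat f:=-\Div J\in L^2$ by Lemma~\ref{lem:H2}. Since $\int|J|=\int\hat fv$, the field $-J$ has least mass among all fields with divergence $\hat f$, and $v$ is a Kantorovich potential for $(\hat f_+,\hat f_-)$.

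Every such minimal field is induced by an optimal plan for the distance cost \cite[Theorem 4.13]{San}. That is, there is a plan $\pi$ with marginals $\hat f_+,\hat f_-$ such that
\begin{equation}\label{eq:plan}
 \zeta(v)a_*\d x=\int\mathcal H^1|_{[x^+,x^-]}\d\pi,\qquad v(x^+)-v(x^-)=|x^+-x^-|\quad\pi\text{-a.e.}
\end{equation}
The open segments lie in $\bigcup_\rho Z_\rho$, which proves the first claim of (a).

For $x^+\neq x^-$, let $L^+\geq0$ be the length by which the ray continues beyond $x^+$. Then $L(x)=|x-x^+|+L^+$ on the open segment, so
\[
 m(\eps)\leq2\eps\,\pi\{x^+\neq x^-,\ L^+\leq2\eps\}.
\]
As $\hat f_+$ is absolutely continuous, it remains to check the known fact that the upper ends of rays form a null set. Given $\rho>0$, choose $\sigma\in[\rho,2\rho]$ with $|Z_\rho\cap\{L=\sigma\}|=0$. The upper end of every ray of length at least $3\rho$ lies in the image of this null set under the Lipschitz map $x\mapsto x+\sigma\tilde e(x)$. This proves (a).

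For (b), remove a piece of length $2\rho$ from both ends of each segment in \eqref{eq:plan}, and let $\alpha_\rho$ be the resulting density. It vanishes off $Z_{2\rho}$, and its push-forward under $x\mapsto x+\sigma e(x)$ is at most $a_*$ for $|\sigma|\leq\rho$. Moreover, $\alpha_\rho\uparrow\zeta(v)a_*$ as $\rho\downarrow0$. Take $\rho$ small and let $K$ be a large compact subset of $\Omega_\kappa\cap Z_{2\rho}\cap\{\alpha_\rho\geq\rho\}$.
\end{proof}

The energy gap compares $\nabla u_n$ with the rough field $e$. Near the rays we can replace $e$ by $\tilde e$.

\begin{lemma}\label{lem:flux}
Let $Z\subset Z_\rho\cap\Omega$ be compact and let $\Lambda>0$. There are $F_n\in L^1(\Omega;\R^d)$ such that
\[
 \Div(b_n\tilde e+F_n)=0\quad\text{in }\Omega,\qquad\int_{Z^{\Lambda h}}|F_n|=o(h).
\]
\end{lemma}

\begin{proof}
Put $V_n:=a_n\nabla u_n+r(\nabla u_n-e)$. This field is bounded in $L^1$, and $-\Div V_n=\tilde f$. Hence
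\[
 F_n:=a_n(\nabla u_n-\tilde e)+r(\nabla u_n-e)-a_*(e-\tilde e)
\]
satisfies the equation. The middle term has $L^1$ norm $O(\delta_n^{1/2})=o(h)$.

By Lemma~\ref{lem:LL}, there is $M$ such that $Z^{\Lambda h}\subset S_n:=\{|v-\tilde v|<Mh^2\}$. Let $\vartheta_n$ be the truncation of $v-\tilde v$ at the levels $\pm Mh^2$. Take $\chi\in C_0^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ near $Z$. Since $|\tilde e|\leq1$,
\[
 |\nabla u_n-\tilde e|^2\leq|\nabla u_n-e|^2+1-|e|^2+2\nabla u_n\cdot(e-\tilde e).
\]
Multiplying by $\chi a_n$, integrating over $S_n$ and using \eqref{eq:gap1}, we obtain
\[
 \int_{S_n}\chi a_n|\nabla u_n-\tilde e|^2\leq\delta_n+2\int\chi V_n\cdot\nabla\vartheta_n-2r\int\chi(\nabla u_n-e)\cdot\nabla\vartheta_n.
\]
The first integral on the right equals $\int\vartheta_n(\chi\tilde f-V_n\cdot\nabla\chi)=O(h^2)$. If $r>0$, Lemma~\ref{lem:H2} gives
\[
 \int\chi|\nabla\vartheta_n|^2=-\int\vartheta_n\Div(\chi(e-\tilde e))=O(h^2),
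\]
so the last term is $O(h^2)$ as well. Thus $\int_{Z^{\Lambda h}}a_n|\nabla u_n-\tilde e|^2=O(h^2)$.

We now split $Z^{\Lambda h}$ into $Z$, where $\tilde e=e$, and its complement:
\[
 \int_{Z^{\Lambda h}}a_n|\nabla u_n-\tilde e|\leq C\delta_n^{1/2}+Ch\Bigl(\int_{Z^{\Lambda h}\setminus Z}a_n\Bigr)^{1/2}=o(h).
\]
Here we used $|Z^{\Lambda h}\setminus Z|\to0$ and the $L^2$ bound on $a_n$. The same argument with $(a_*,v)$ in place of $(a_n,u_n)$ controls the last term of $F_n$.
\end{proof}

\subsection{Coarse oscillations}

We transport $b_n$ along the rays to their ends. There $a_*$ is small, and the constraint $b_n\geq-a_*$ serves as a boundary condition.

\begin{proposition}\label{prop:coarse}
We have $\int_{\R^d}(\varrho_h*b_n)_-\to0$.
\end{proposition}

\begin{proof}
The integral equals $-\int b_n\phi_n$, where $\phi_n:=\varrho_h*\one_{\{\varrho_h*b_n<0\}}$ takes values in $[0,1]$ and is $C/h$-Lipschitz. Since $b_n\phi_n\geq-a_*$, it suffices to prove, for each $\kappa>0$, that
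\begin{equation}\label{eq:coarse}
 \liminf_{n\to\infty}\int_{\Omega_\kappa}b_n\phi_n\geq0.
\end{equation}
Fix $\eps>0$. For integers $k\geq0$, let $A_k:=\mathcal T\cap\{(k+1)\eps<L\leq(k+2)\eps\}$. At most $C/\eps$ of these sets are nonempty. Let $K\subset A_k\cap Z_\rho$ be compact, with $\rho\leq\eps$. Then
\[
 Z:=\{x+\sigma e(x):\ x\in K,\ 0\leq\sigma\leq k\eps\}\subset Z_\rho\cap\Omega_\kappa,
 \qquad X_{k\eps}(K)\subset\mathcal T\cap\{L\leq2\eps\}.
\]
Define
\[
 \hat\phi_n:=\phi_n\,(1-\dist(\cdot,K)/h)_+,\qquad\psi_n:=\int_0^{k\eps}\hat\phi_n\circ X_{-\sigma}\d\sigma.
\]
The function $\psi_n$ is $O(1/h)$-Lipschitz and is supported in $Z^{\Lambda h}$ for a fixed $\Lambda$. Moreover, $\tilde e\cdot\nabla\psi_n=\hat\phi_n-\hat\phi_n\circ X_{-k\eps}$. Testing the equation of Lemma~\ref{lem:flux} with $\psi_n$ gives
\[
 \int b_n\hat\phi_n=\int b_n\,\hat\phi_n\circ X_{-k\eps}+o(1)\geq-\int_{X_{k\eps}(K^h)}a_*+o(1)\geq-m(\eps)+o(1).
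\]
Since $|K^h\setminus K|\to0$, the left side differs from $\int_Kb_n\phi_n$ by $o(1)$.

Exhaust each $A_k$ by such compact sets, use $b_n\phi_n\geq-a_*$ on what remains, and sum over $k$. By Lemma~\ref{lem:rays}(a), the lower limit in \eqref{eq:coarse} is at least $-(1+C/\eps)m(\eps)$, which tends to zero with $\eps$.
\end{proof}

\subsection{Fine oscillations}

Let $Q_j:=\{(Y_1,Y')\in\R\times\R^{d-1}:\ |Y_1|<j,\ |Y'|<j\}$. We need the following form of Allard's lemma \cite{Allard}.

\begin{lemma}\label{lem:Allard}
If $\beta\in L^1(Q_3)$ and $G\in L^1(Q_3;\R^{d\times d})$ satisfy $\partial_i\beta=\sum_j\partial_jG_{ij}$ for all $i$, then
\[
 \inf_{c\in\R}\int_{Q_2}\min\{1,|\beta-c|\}\leq C\|G\|_{L^1(Q_3)}^{1/2}.
\]
\end{lemma}

\begin{proof}
By mollification, we may assume that $\beta$ and $G$ are smooth on $Q_{11/4}$. Take $\chi\in C_0^\infty(Q_{11/4})$ equal to $1$ on $Q_{5/2}$, and put $\beta_1:=\sum_{i,j}\partial_i\partial_j\Delta^{-1}(\chi G_{ij})$. The weak $(1,1)$ Calder\'on--Zygmund estimate gives $|\{|\beta_1|>\|G\|_{L^1}^{1/2}\}|\leq C\|G\|_{L^1}^{1/2}$.

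The function $\beta-\beta_1$ is harmonic in $Q_{5/2}$. On $Q_2$, its gradient therefore equals the convolution of $\Div G-\nabla\beta_1$ with a fixed smooth radial kernel. Moving all operators onto the kernel bounds this gradient by $C\|G\|_{L^1}$. The two estimates prove the claim.
\end{proof}

The next proposition is the only place where the history of the solution enters.

\begin{proposition}\label{prop:fine}
For every set $K$ from Lemma~\ref{lem:rays}\textup{(b)}, $\int_K|b_n-\varrho_h*b_n|\to0$.
\end{proposition}

\begin{proof}
Let $Z:=\{x+\sigma e(x):x\in K,\ |\sigma|\leq\rho\}$, a compact subset of $Z_\rho\cap\Omega$. Constants may depend on $K$ and $\rho$, but not on $n$ or on the time $s$ chosen below. We take $n$ so large that $2h\leq\ell\leq\rho/5$ and $Z^{4h}\subset\Omega$.

For $|\sigma|\leq\rho$, the function $k_\sigma=(X_\sigma)_\#\one_K$ is supported in $Z$, has integral $|K|$ and is bounded by $e^{C|\sigma|}$. It converges weakly to $\one_K$ as $\sigma\to0$, and $\limsup\|k_\sigma\|_2^2\leq|K|$. Hence
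\begin{equation}\label{eq:k}
 k_\sigma\to\one_K\quad\text{in }L^2\qquad\text{as }\sigma\to0.
\end{equation}
For $x\in K$, consider the thin cylinders
\[
 Q_j(x):=\{x+\sigma e(x)+z:\ |\sigma|<j\ell,\ z\perp e(x),\ |z|<jh\}.
\]
Comparing densities, we have for every $\varphi\geq0$
\begin{align}
 \fint_{-\ell}^{\ell}\fint_{B_{2h}}\varphi(x+\sigma e(x)+z)\d z\d\sigma&\leq C\fint_{Q_2(x)}\varphi,\label{eq:inner}\\
 \fint_{Q_3(x)}\varphi&\leq C\fint_{-4\ell}^{4\ell}\fint_{B_{4h}}\varphi(x+\sigma e(x)+z)\d z\d\sigma.\label{eq:outer}
\end{align}
Since $k_\sigma$ is bounded, \eqref{eq:outer} implies
\begin{equation}\label{eq:overlap}
 \int_K\fint_{Q_3(x)}\varphi\d y\d x\leq C\int_{Z^{4h}}\varphi.
\end{equation}

\step{Step 1. The accumulated defect.}
Fix $s>0$, and set $T:=t_n-s$ and $U:=\int_s^{t_n}u\d t$. For $\omega\in\R^d$, equation \eqref{eq:lambda} gives
\begin{equation}\label{eq:N}
 N(\cdot\,;\omega):=\int_s^{t_n}\bigl(|\nabla u-\omega|^2+\lambda\bigr)\d t
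 =a_n-a(s)+T(1+|\omega|^2)-2\omega\cdot\nabla U.
\end{equation}
We claim that
\begin{equation}\label{eq:defect}
 \limsup_{n\to\infty}\int_K\fint_{Q_3(x)}N(y;e(x))\d y\d x\leq C\eta(s).
\end{equation}
Estimate \eqref{eq:tail} controls $N$ only on the rays. To reach their neighborhoods, we bend the rays while keeping their endpoints fixed. Let $\theta$ be the piecewise affine function on $[-5\ell,5\ell]$ that vanishes at the endpoints and equals $1$ on $[-4\ell,4\ell]$. For $|z|\leq4h$, set
\[
 \Gamma(\sigma):=x+\sigma e(x)+\theta(\sigma)z,\qquad
 I(z):=\frac1\ell\int_K\int_{-5\ell}^{5\ell}N(\Gamma(\sigma);\Gamma'(\sigma))\d\sigma\d x.
\]
Since $e$ is constant along rays and $k_\sigma\leq a_*/\rho$, we have $I(0)\leq10\,\eta(s)/\rho$.

The integral $\int_K\int\Gamma'\cdot\nabla U(\Gamma)\d\sigma\d x$ does not depend on $z$. This is clear for smooth $U$ and extends to $W^{1,1}$ because $k_\sigma$ is bounded. Furthermore, $\int|\Gamma'|^2\d\sigma=10\ell+2|z|^2/\ell$. Thus \eqref{eq:N} yields
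\[
 I(z)-I(0)=\frac{2|K|T|z|^2}{\ell^2}
 +\frac1\ell\int_{-5\ell}^{5\ell}\int(a_n-a(s))\bigl(k_\sigma(\cdot-\theta(\sigma)z)-k_\sigma\bigr)\d y\d\sigma.
\]
By \eqref{eq:scales}, \eqref{eq:k} and the $L^2$ bound on $a_n$, this tends to zero uniformly in $|z|\leq4h$. On $[-4\ell,4\ell]$ we have $\Gamma=x+\sigma e(x)+z$ and $\Gamma'=e(x)$. Since $N\geq0$, \eqref{eq:outer} proves \eqref{eq:defect}.

\step{Step 2. An elliptic system on each cylinder.}
Fix $x\in K$ and rotate so that $e(x)=e_1$. Rescale by $y=x+(\ell Y_1,hY')$, and put $\beta(Y):=b_n(y)$. With $R:=F_n+b_n(\tilde e-e_1)$, Lemma~\ref{lem:flux} gives $\Div(b_ne_1+R)=0$, that is,
\begin{equation}\label{eq:long}
 \partial_{Y_1}\beta=-\partial_{Y_1}R_1-\frac\ell h\Div_{Y'}R'.
\end{equation}
On $Q_3(x)$ we have $|\tilde e-e_1|\leq Ch$, because $\tilde e=e_1$ on the axis.

For the transverse derivatives, let $W:=U-Ty_1$, $N:=N(\cdot\,;e_1)$ and $b^s:=a(s)-a_*$. By \eqref{eq:N} and the Cauchy--Schwarz inequality in time,
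\[
 b_n=2\partial_{y_1}W+N+b^s,\qquad|\nabla_yW|^2\leq TN.
\]
Differentiating the identity, we obtain for $i\geq2$
\begin{equation}\label{eq:trans}
 \partial_{Y_i}\beta=\partial_{Y_1}\Bigl(\frac{2h}\ell\partial_{y_i}W\Bigr)+\partial_{Y_i}\bigl(N+b^s-b^s(x)\bigr).
\end{equation}
Equations \eqref{eq:long} and \eqref{eq:trans} have the form required in Lemma~\ref{lem:Allard}, with a matrix $G=G_x$ satisfying
\[
 |G_x|\leq C\Bigl(\frac\ell h|F_n|+\ell|b_n|+\frac{Th^2}{\ell^2}+|b^s-b^s(x)|+N\Bigr).
\]
Average over $Q_3(x)$ and integrate over $K$. The first three terms tend to zero by \eqref{eq:overlap}, Lemma~\ref{lem:flux} and \eqref{eq:scales}. So does the fourth: this is clear if $b^s$ is continuous, and follows in general by \eqref{eq:overlap} and density. With \eqref{eq:defect} we conclude that
\begin{equation}\label{eq:G}
 \limsup_{n\to\infty}\int_K\fint_{Q_3(x)}|G_x|\d y\d x\leq C\eta(s).
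\end{equation}

\step{Step 3. Conclusion.}
Let $O_n(y):=\fint_{B_h}\min\{1,|b_n(y+z)-b_n(y)|\}\d z$. The triangle inequality, \eqref{eq:inner} and Lemma~\ref{lem:Allard} give
\[
 \fint_{-\ell}^\ell\fint_{B_h}O_n(x+\sigma e(x)+z)\d z\d\sigma\leq C\Bigl(\fint_{Q_3(x)}|G_x|\Bigr)^{1/2}.
\]
Integrate over $K$. By \eqref{eq:k} and $0\leq O_n\leq1$, the left side becomes $\int_KO_n+o(1)$. Thus \eqref{eq:G} gives $\limsup_n\int_KO_n\leq C\eta(s)^{1/2}$. Letting $s\to\infty$, we get $\int_KO_n\to0$.

Finally, $|\tau|\leq\min\{1,|\tau|\}^{1/2}\max\{1,|\tau|\}$ for real $\tau$. The $L^2$ bound on $b_n$ then gives $\int_K|b_n-\varrho_h*b_n|\leq C(\int_KO_n)^{1/2}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Propositions~\ref{prop:coarse} and~\ref{prop:fine}, $\int_K(b_n)_-\to0$ for every $K$ as above. These sets and their counterparts in $\{v<0\}$ exhaust $\{a_*>0\}$. Since $(b_n)_-\leq a_*$, it follows that $\int(b_n)_-\to0$, and \eqref{eq:mass} gives $\|b_n\|_1\to0$. The sequence $t_n$ was arbitrary, and interpolation with the $L^2$ bound covers $q<2$. Convergence of the flux to $(r+a_*)e$ follows from \eqref{eq:gap1}.
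\end{proof}

\section{Failure of strong convergence}\label{sec:counter}

On a Lipschitz domain, the transport density can concentrate at a reentrant edge and fail to be square-integrable. At finite times the flux must then leave through a neighborhood of the edge. We make some parts of this neighborhood cheaper than others, on a sequence of scales.

\begin{theorem}\label{thm:counter}
Let $\mu(s)=g(s)=s$. There are a bounded Lipschitz domain $\Omega\subset\R^5$ and a nonnegative $f\in L^\infty(\Omega)$ such that, for every $a^0\in L^2_+(\Omega)$, the solution $a(t)$ has no limit in $L^1(\Omega)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
The parameter $\theta\in(0,1/4)$ will be chosen small at the end. Constants $C$ do not depend on $\theta$, $n$ or $a^0$, and all estimates are for large $n$.

\step{Step 1. The data.}
Write $x=(x_1,y,z)\in\R\times\R^3\times\R$, and set $w_n:=2^{-n^2}$ and $\eps_n:=(\theta w_n)^{1/2}$. Fix Lipschitz functions $\alpha,\chi:\R\to[0,1]$ as follows. The function $\alpha$ is $1$-periodic, equals $1$ on $[0,\frac14]$ and vanishes on $[\frac12,\frac34]$. The function $\chi$ equals $1$ on $[1,2]$ and vanishes outside $[\frac12,4]$. With $n_0\geq3$ such that $w_{n_0}\leq\theta$, let
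\[
 H(x_1,y):=|y|\Bigl(1-(1-4\theta)\sum_{n\geq n_0}\alpha(x_1/\eps_n)\chi(|y|/w_n)\Bigr).
\]
The summands have disjoint supports and $w_n\leq\eps_n$. Thus $H$ is Lipschitz and $4\theta|y|\leq H\leq|y|$. Put
\[
 \Omega:=\{|x_1|<10,\ |y|<10,\ -H(x_1,y)<z<10\},
\]
and let $f$ be the uniform probability density on $\{0<x_1<1,\ |y|<\theta,\ 1<z<2\}$.

Define
\[
 v(x):=\min\bigl\{\dist(x,\{z\leq-2\theta|y|\}),\ \tfrac12(8-|x|)_+\bigr\}.
\]
This function is $1$-Lipschitz, vanishes on $\partial\Omega$, and equals $|(y,z)|\geq1$ on the support of $f$. Almost everywhere, either $\partial_1v=0$ or $|\nabla v|\leq1/2$, so $|\partial_1v|^2\leq1-|\nabla v|^2$. Testing the pressure equation with $v$ gives
\begin{equation}\label{eq:cgap}
 \delta(t):=\E(a(t))-2\int fv=\int a|\nabla(u-v)|^2+\int a(1-|\nabla v|^2).
\end{equation}

\step{Step 2. A competitor.}
Write $w=w_n$ and $\eps=\eps_n$. Let $P$ be a random point with density $f$. Define $Q=(Q_1,Q')$ as follows. The coordinate $Q_1$ is the image of $P_1$ under the increasing affine map of each interval $[k\eps,(k+1)\eps)$ onto its first quarter. The point $Q'$ is independent of $P$ and uniform on $\{w<|y|<2w,\ -10\theta w<z<-8\theta w\}$. Then $Q\notin\Omega$, and expanding the square gives $|P-Q|\leq v(P)+C\theta w$.

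Let $c$ be the density in $\Omega$ of the measure $\mathbb E\,\mathcal H^1|_{[P,Q]}$. For $\varphi\in C_0^\infty(\Omega)$,
\[
 2\int f\varphi=2\,\mathbb E[\varphi(P)-\varphi(Q)]\leq2\int c|\nabla\varphi|\leq\int c|\nabla\varphi|^2+\int c.
\]
Thus $\G(c)\leq\int c\leq\mathbb E|P-Q|$.

The three coordinate blocks of $\tau P+(1-\tau)Q$ are independent. Their densities are bounded by $4$, $C\max\{\theta\tau,w\}^{-3}$ and $1/\tau$, respectively. A probability density $\varphi$ satisfies $\|\varphi\|_2^2\leq\|\varphi\|_\infty$, so Minkowski's inequality gives
\[
 \|c\|_2\leq C\int_0^1\tau^{-1/2}\max\{\theta\tau,w\}^{-3/2}\d\tau\leq\frac{C}{\theta^{1/2}w},
 \qquad\E(c)\leq2\int fv+C\theta w.
\]
Apply \eqref{eq:EVI} at $t_n:=\theta^{-2}w^{-3}$, using that the energy is nonincreasing and at least $2\int fv$. We obtain
\begin{equation}\label{eq:cbounds}
 \delta_n\leq C\theta w=C\eps^2,\qquad\|a_n\|_2\leq C\theta^{-1/2}w^{-1}.
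\end{equation}

\step{Step 3. Little flux leaves through the expensive parts.}
Fix a nonzero $1$-periodic Lipschitz function $\phi:\R\to[0,1]$ with support in $(\frac12,\frac34)+\mathbb Z$, and let $\bar\phi>0$ be its mean. Put $\phi_n:=\phi(x_1/\eps)$ and $w':=\theta^{3/4}w$.

Let $x\in\Omega$ satisfy $\phi_n(x)\neq0$ and $\dist(x,\partial\Omega)<w'$. We claim that $v(x)=0$ or $|(y,z)|\leq9w'$. Let $\bar x$ be a nearest boundary point. If it is not on the graph of $-H$, then $|x|>8$ and $v(x)=0$. Otherwise there are three cases.
\begin{itemize}
\item If $|\bar y|\leq4w'$, then $|(y,z)|\leq9w'$.
\item If $4w'<|\bar y|<w_{n-1}/2$, then $H(\bar x_1,\bar y)=|\bar y|$, because $w_{n+1}\ll w'\ll\eps$. Hence $z+2\theta|y|\leq-|\bar y|/2+2w'\leq0$.
\item If $|\bar y|\geq w_{n-1}/2$, then $z+2\theta|y|\leq-2\theta|\bar y|+2w'\leq0$.
\end{itemize}
This proves the claim.

Let $V_n:=a_n\nabla u_n$. By \eqref{eq:cgap}, $\int_E|V_n|\leq2\int_Ea_n+\delta_n$ for every measurable $E\subset\Omega$, and $\int_{\{v=0\}}a_n\leq\delta_n$. With $\beta_n:=\min\{1,\dist(\cdot,\partial\Omega)/w'\}$, the claim and \eqref{eq:cbounds} give
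\begin{equation}\label{eq:exit}
 \int\phi_n|V_n||\nabla\beta_n|\leq\frac{C}{w'}\bigl(\delta_n+(w')^2\|a_n\|_2\bigr)\leq C\theta^{1/4}.
\end{equation}

\step{Step 4. The contradiction.}
Suppose that $a_n\to\bar a$ in $L^1(\Omega)$. By \eqref{eq:cgap}, $V_n\to\bar V:=\bar a\nabla v$ in $L^1$, and $\bar a=0$ a.e. on $\{v=0\}$. For $0<\kappa<1$, let $\zeta:=(1-v/\kappa)_+$. Testing the pressure equation with $1-\zeta$ gives $\int\bar V\cdot\nabla\zeta=-1$. Testing it with $\phi_n\zeta\beta_n$, which vanishes on the support of $f$, gives
\[
 -\int\phi_n\beta_nV_n\cdot\nabla\zeta=\int\zeta\beta_na_n\,\partial_1u_n\,\partial_1\phi_n+\int\phi_n\zeta V_n\cdot\nabla\beta_n.
\]
The left side tends to $\bar\phi$, because $V_n$ converges strongly, $\beta_n\to1$ pointwise and $\phi_n\rightharpoonup\bar\phi$ weakly$^*$. By \eqref{eq:cgap} and \eqref{eq:cbounds}, $\int a_n|\partial_1u_n|^2\leq2\delta_n\leq C\eps^2$. Using also $|\partial_1\phi_n|\leq C/\eps$ and \eqref{eq:exit}, we arrive at
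\[
 \bar\phi\leq C\Bigl(\int_{\{v<\kappa\}}\bar a\Bigr)^{1/2}+C\theta^{1/4}.
\]
Letting $\kappa\to0$ gives $\bar\phi\leq C\theta^{1/4}$, which is false for small $\theta$.
\end{proof}

\end{document}
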